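\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\S{\mathcal{S}}
\def\Y{\mathcal{Y}}
\def\f{{\bf f}}
\def\eps{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} {\it #2}\par\nopagebreak}
\numberwithin{equation}{section}

\begin{document}
\title{Necessary and sufficient conditions in the limit theorems for a critical
multi-type branching process in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(Z_n)_{n\ge0}$ be a critical $p$-type branching process in an i.i.d.\ random
environment. We give a necessary and sufficient condition on the offspring laws for the
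rescaled path of $\ln|Z_n|$, conditioned on survival, to converge to the Brownian meander,
and another one for the survival probability to be equivalent to $\beta/\sqrt n$ with
$\beta>0$. The mean matrices may have zero entries and need only a logarithmic moment of
order $2$. The offspring laws may have infinite variance; when they are uniformly
non-degenerate, the second condition is the $L\log L$ condition. These results contain the
central limit theorem of Le Page, Peign\'e and Pham.
\end{abstract}

\noindent Keywords: multi-type branching process, random environment, Brownian meander,
survival probability, Lyapunov exponent.

\section{Introduction}

In a branching process in random environment (BPRE), the reproduction law is drawn afresh
at each generation. A critical BPRE dies out almost surely. One then asks how likely it is
to live for $n$ generations, and how large it is when it does.

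With a single type, both answers come from the random walk whose steps are the logarithms
of the offspring means. When this walk is centered with finite variance, the survival
probability is equivalent to $\beta/\sqrt n$ \cite{Ko76,GK}, and the logarithm of the
conditioned process converges, after rescaling, to the Brownian meander \cite{A,Ko95}. The
reference statements are those of Afanasyev, Geiger, Kersting and Vatutin \cite{AGKV},
which also cover walks with infinite variance. They require the offspring laws to have a
finite second moment. For a walk with finite variance, they ask that $\ln^+$ of this moment,
truncated and normalized, be in $\mathbb L^{2+\eps}$.

With several types, the walk is replaced by the logarithm of the norm of a product of
random non-negative matrices. Pham \cite{Pham} studied its fluctuations by the method of
Denisov and Wachtel \cite{DW}; local theorems followed in \cite{PP,GX}. The asymptotics
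$\beta/\sqrt n$ is due to Le Page, Peign\'e and Pham \cite{LPP18,LPP} and to Vatutin and
Dyakonova \cite{VD}. They assume that the entries of each mean matrix are uniformly
comparable, together with irreducibility, a logarithmic moment of order larger than $2$, and
integrability of the normalized offspring variance. The work closest to ours is
\cite{LPP}. It proves that $\ln|Z_n|/\sqrt n$, given survival, has a Rayleigh limit, provided
that in every environment the offspring second moments are at most $K$, and that having no
child, or at least two children of any given type, has probability at least $\eps$. A
single-type analogue in Markovian environment is in \cite{GLL}.

For supercritical processes, the right assumption on the offspring is the $L\log L$
condition of Kesten and Stigum \cite{KS}; see \cite{GLP} for the multi-type BPRE. In this
paper we find the exact assumptions in the critical case. To our knowledge they are new even
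for one type. We use neither generating functions nor a change of measure. We regard
$\ln|Z_n|$ as a process with a small negative drift, and we measure this drift by the
Lyapunov exponent of truncated mean matrices.

\section{Preliminaries, hypotheses and statements}

Let $p\ge1$. Elements of $\R_+^p$ are row vectors, $e_1,\dots,e_p$ are the unit vectors, and
$|x|$ is the sum of the coordinates of $x$. The column vector with all coordinates $1$ is
${\bf 1}$. Let $\S^+$ be the semi-group of non-negative $p\times p$ matrices with no zero row,
and $\S^+(B)$ the set of positive matrices in which the ratio of any two entries is at most
$B$. Inequalities between matrices are entrywise. We put
\[
\|M\|=\max_i|e_iM|,\qquad v(M)=\min_i|e_iM| .
\]
Then $v(M)|x|\le|xM|\le\|M\||x|$, the norm is sub-multiplicative, and $v$ is
super-multiplicative.

The environment $\f=(f_n)_{n\ge0}$ is an i.i.d.\ sequence of $p$-tuples of laws on $\N^p$. We
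write $\P^\f,\E^\f$ for probability and expectation given $\f$. Under $\P^\f$, individuals
reproduce independently. One of type $i$ in generation $n$ has a progeny distributed as a
vector $\xi_n(i,\cdot)$ with law $f_n^{(i)}$. The vector $Z_n\in\N^p$ counts generation $n$ by
types. Under the annealed law $\P_z$, it is a Markov chain started from $z\neq0$ and absorbed
at $0$. We set
\[
\tau=\min\{n: Z_n=0\},\qquad q_n(z)=\P_z(\tau>n),\qquad Y_n=\ln^+|Z_n| .
\]
The mean matrices $M_n(i,j)=\E^\f[\xi_n(i,j)]$ are i.i.d., with law $\mu$. We write
\[
M_{k,n}=M_k\cdots M_{n-1},\qquad S_n=\ln\|M_{0,n}\|,\qquad
\ell_n=\max_i\bigl|\ln|e_iM_n|\bigr| ,
\]
with $M_{n,n}={\rm I}$. Products of other sequences of matrices are written in the same way.

\medskip\noindent{\bf Hypotheses}\smallskip

H1. {\it $\E[\ell_0^2]<+\infty$.}

H2. {\it For some $r\ge1$, with positive probability, all entries of $M_{0,r}$ are positive.}

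H3. {\it The Lyapunov exponent $\pi_\mu=\lim\frac1n\E[S_n]$ is $0$.}

H4. {\it The variance $\sigma^2=\lim\frac1n\E[S_n^2]$ is positive.}

\medskip
By Lemma \ref{matrices}, under H1--H3 the limit $\sigma^2$ exists, and it is positive as soon as
$\P(v(M_0)>1)>0$. For $p=1$, the hypotheses say that $\ln M_0$ is centered with finite
positive variance. They concern the means only, and are in force throughout.

The offspring laws enter through one function. For $t>0$, let
\[
A_n^t(i,j)=\E^\f\bigl[\xi_n(i,j);\ \xi_n(i,j)\le e^t\bigr],\qquad
M_n^t(i,j)=\max\bigl(A_n^t(i,j),\,e^{-t}M_n(i,j)\bigr),
\]
and let $-\Delta(t)$ be the Lyapunov exponent of the matrices $M_n^t$:
\[
\Delta(t)=-\lim_{n\to+\infty}\frac1n\E\bigl[\ln\|M^t_{0,n}\|\bigr]\in[0,t].
\]
Thus $\Delta(t)$ is the growth rate lost by discarding litters larger than $e^t$, the loss in
one generation being capped at $t$. For $p=1$, it equals $\E[\min(t,\ln(M_0/A_0^t))]$.

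Let $\Y_n\in C[0,1]$ be the piecewise linear path with $\Y_n(k/n)=Y_k/(\sigma\sqrt n)$. Our main
result is the following.

\begin{theo}\label{main}
Assume {\rm H1--H4} and fix $z\in\N^p\setminus\{0\}$.

1. The following assertions are equivalent.
\begin{itemize}
\item[(a)] $t\Delta(t)\to0$ as $t\to+\infty$.
\item[(b)] Under $\P_z(\,\cdot\mid\tau>n)$, the path $\Y_n$ converges in law to the Brownian meander.
\item[(c)] The sequence $\sqrt n\,q_n(z)$ is slowly varying.
\end{itemize}
When they hold, $\max_{k\le n}\bigl|Y_k-\ln|zM_{0,k}|\bigr|/\sqrt n\to0$ in probability under
$\P_z(\,\cdot\mid\tau>n)$, and
\begin{equation}\label{rayleigh}
\lim_{n\to+\infty}\P_z\Bigl(\frac{\ln|Z_n|}{\sqrt n}\le a\ \Big|\ |Z_n|>0\Bigr)
=1-e^{-a^2/(2\sigma^2)},\qquad a\ge0 .
\end{equation}

2. The limit $\beta_z=\lim\sqrt n\,q_n(z)$ always exists and is finite. It is positive if and only if
\begin{equation}\label{integral}
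\int_1^{+\infty}\Delta(t)\,{\rm d}t<+\infty .
\end{equation}
Condition \eqref{integral} implies (a).
\end{theo}

The second part rests on the next theorem. We shall see that
$\beta_z=\frac{2}{\sigma\sqrt{2\pi}}V(z)$.

\begin{theo}\label{harmonic}
Assume {\rm H1--H4}. The limit $V(z)=\lim_n\E_z[Y_n]$ exists and is finite for all $z\ne0$. If
\eqref{integral} fails, then $V=0$. If it holds, then $V(z)>0$ for all $z\neq0$, and
$V(z)\sim\ln|z|$ as $|z|\to+\infty$.
\end{theo}

To translate the conditions into moments, fix any $\alpha>0$ and put, with $0/0=0$,
\[
\kappa=\max_{i,j}\frac{\E^\f[\xi_0(i,j)\ln^+\xi_0(i,j)]}{M_0(i,j)},\qquad
\lambda_n=\ln^+\max_i\E^\f\bigl[|\xi_n(i,\cdot)|^{1+\alpha}\bigr].
\]

\begin{prop}\label{moments}
Assume {\rm H1--H4}.

1. If $\E[\kappa^2]<+\infty$, or if $\E[\lambda_0^2]<+\infty$, then \eqref{integral} holds.

2. Suppose that there are $\eps,K>0$ with $\P^\f(\xi_0(i,j)\ge1)\ge\eps$ and $M_0(i,j)\le K$ a.s.,
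for all $i,j$. Then
\begin{align*}
\text{(a)}&\iff \E[\xi_0(i,j);\ \xi_0(i,j)>x]=o(1/\ln x)\ \text{ as $x\to+\infty$, for all } i,j;\\
\eqref{integral}&\iff \E[\xi_0(i,j)\ln^+\xi_0(i,j)]<+\infty\ \text{ for all } i,j.
\end{align*}
\end{prop}

In the main theorem of \cite{LPP}, the entries of $M_0$ lie in $[2\eps,K]$, the exponent $\pi_\mu$ is
$0$, $\P(v(M_0)>1)>0$, and $\lambda_0$ is bounded for $\alpha=1$. That theorem is therefore a
special case of \eqref{rayleigh}.\footnote{The limit in the arXiv version of \cite{LPP} carries an
extra factor $2/(\sigma\sqrt{2\pi})$, which cancels on dividing by the survival probability.}
Under H1, the offspring assumptions used for the survival probability in \cite{AGKV,LPP,VD}
also imply $\E[\lambda_0^2]<+\infty$ for $\alpha=1$.

We do not claim that (a) is necessary for the one-dimensional limit \eqref{rayleigh} alone.
However, even for that limit, the exponent $2$ in Proposition \ref{moments} cannot be lowered.

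\begin{prop}\label{counter}
For every $p\ge1$ and $\gamma\in(0,2)$, there is a $p$-type BPRE satisfying {\rm H1--H4}, for
which $\kappa$ and $\lambda_0$ have finite moments of all orders less than $\gamma$, and
\eqref{rayleigh} fails.
\end{prop}

Section \ref{aux} deals with matrix products and with a fixed environment, and Section
\ref{random} with annealed estimates. Theorem \ref{harmonic}, the two propositions and Theorem
\ref{main} are proved in Sections \ref{pfharmonic}, \ref{pfprops} and \ref{pfmain}.

\medskip\noindent{\bf Notations.} The letters $c,C$ are positive constants which may change from
line to line. We write $a\preceq b$ for $a\le Cb$, and $a\asymp b$ for $a\preceq b\preceq a$. Constants
do not depend on $z$, unless $z$ has been fixed. For an initial state $z\ne0$ we always put
\[
y=\ln|z|,\qquad s_k=\ln\frac{|zM_{0,k}|}{|z|},\qquad
D_k^t=\ln\frac{|zM_{0,k}|}{|zM^t_{0,k}|}\ge0,
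\]
and likewise $y'=\ln|z'|$. Finally, $W$ is a standard Brownian motion and
$\Psi(a)=\P(\min_{[0,1]}W>-a)=\P(|W_1|\le a)$. The path $W$ on $[0,1]$ conditioned on
$\min_{[0,1]}W>-a$ is denoted by $W^a$.

\section{Auxiliary results}\label{aux}

\subsection{On non-negative matrices and their products}

The variables $R_k=\sup_{n\ge k}\ln\bigl(\|M_{k,n}\|/v(M_{k,n})\bigr)$ all have the same law. For
$k\le n$ and $x\in\R^p_+$,
\begin{equation}\label{compare}
S_n-R_0\le s_n\le S_n,\qquad |xM_{0,k}|\,\|M_{k,n}\|\le e^{R_k}|xM_{0,n}| .
\end{equation}
The next lemma is close to results of Hennion \cite{Hen}. We prove it because we need the
concavity of $N$.

\begin{lem}\label{matrices}
Assume {\rm H1--H3}.

1. $\E[R_0^2]<+\infty$. Hence $\max_{k\le n}R_k/\sqrt n\to0$ in $\mathbb L^2$. We put $c_0=\E[R_0]$.

2. There is a concave function $N$ on $\R^p_+$, homogeneous of degree $1$, such that
$|x|\le N(x)\le e^{c_0}|x|$ and $\E[\ln N(xM_0)]=\ln N(x)$ for $x\ne0$.

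3. The limit $\sigma^2$ exists, $\E[\max_{k\le n}S_k^2]\preceq n$, and $(S_{[nu]}/\sqrt n)_{u\ge0}$
converges in law to $\sigma W$. If $\sigma=0$, then $v(M_0)\le1$ a.s.
\end{lem}

\pf 1. Fix $B$ with $\P(M_{0,r}\in\S^+(B/2))>0$. Let $\theta$ be the first $k\ge1$ such that
$M_{(k-1)r,kr}\in\S^+(B)$; its law is geometric. The ratio $\chi(M)=\|M\|/v(M)$ is
sub-multiplicative, $\chi(M_j)\le e^{2\ell_j}$, and $\chi(PM)\le B$ for $P\in\S^+(B)$, $M\in\S^+$.
Therefore
\begin{equation}\label{boundR}
R_0\le\ln B+2\sum_{j<\theta r}\ell_j .
\end{equation}
The $\mathbb L^2$ norm of the sum is at most $r\|\ell_0\|_2\sum_{k\ge1}\P(\theta\ge k)^{1/2}<+\infty$.

2. A matrix of $\S^+$ does not increase Hilbert's projective distance between positive column
vectors. A matrix of $\S^+(B)$ has an image of bounded diameter, and contracts this distance by a
factor less than $1$ depending only on $B$ \cite{Bir}. Infinitely many blocks $M_{(k-1)r,kr}$ are in
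$\S^+(B)$. So the vectors $M_{0,n}{\bf 1}/\|M_{0,n}\|$, whose coordinates lie in $[e^{-R_0},1]$,
converge a.s.\ to a vector ${\bf u}$. Put $N(x)=\exp(c_0+\E[\ln(x{\bf u})])$ and $N(0)=0$. The bounds
on $N$ are clear, and $N$ is concave as a geometric mean of linear functions.

The functions $g_n(x)=\E[\ln|xM_{0,n}|-S_n]$ stay within $c_0$ of $\ln|x|$, converge to
$\ln N(x)-c_0$, and satisfy $\E[g_n(xM_0)]=g_{n+1}(x)+\E[S_{n+1}-S_n]$. Hence $\E[S_{n+1}-S_n]$
tends to $\E[\ln N(xM_0)]-\ln N(x)$. This limit is $0$ by H3.

3. The Markov chain $x\mapsto xM/|xM|$ on the compact set $\{x\in\R_+^p:|x|=1\}$ is Feller, so it
has an ergodic stationary law. Let $X$ have this law and be independent of $\f$. Then
$\ln(N(XM_{0,n})/N(X))$ is a martingale with stationary ergodic increments, bounded by
$\ell_{n-1}+c_0$. Call $\sigma^2$ their variance. Such a martingale satisfies the invariance
principle \cite[Theorem 18.3]{Bil} and Doob's inequality, and it differs from $S_n$ by at most
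$R_0+c_0$. If $\sigma=0$ it vanishes, so that $v(M_0)\cdots v(M_{n-1})\le e^{c_0}$ a.s.\ for every
$n$. \qed

The sequence $(s_k)$ stays within $c_0$ of the martingale $\ln(N(zM_{0,k})/N(z))$. So for every
integrable stopping time $T\ge1$ of the filtration $\sigma(f_0,\dots,f_{n-1},Z_0,\dots,Z_n)$,
\begin{equation}\label{stopping}
|\E[s_T]|\le c_0,\qquad \E\bigl[\max_{k\le T}s_k^2\bigr]\preceq\E[T].
\end{equation}

\subsection{On the truncated mean matrices}

Since $e^{-t}M_k\le M_k^t\le M_k$, we have
\begin{equation}\label{jumpD}
D^t_{k+1}\le D^t_k+t+2\ell_k .
\end{equation}

\begin{lem}\label{monotone}
The function $\Delta(t)/t$ is non-increasing. Consequently, for any $a>0$ and $K>1$, condition
\eqref{integral} is equivalent to $\sum_{j\ge0}K^j\Delta(aK^j)<+\infty$, and it implies $t\Delta(t)\to0$.
\end{lem}

\pf We use Kingman's convexity argument \cite{Kin}. Let $0<u<1$. On each positive entry of $M_n$,
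we have $\ln(M_n/M_n^t)=\min(t,\ln(M_n/A_n^t))$, and $A^{ut}_n\le A^t_n$. Hence
$M_n^{ut}(i,j)\le M_n(i,j)^{1-u}M_n^t(i,j)^u$. H\"older's inequality gives
$\|M^{ut}_{0,n}\|\le\|M_{0,n}\|^{1-u}\|M^t_{0,n}\|^u$, so $\Delta(ut)\ge u\Delta(t)$. In particular
$\Delta(Kt)/K\le\Delta\le K\Delta(t)$ on $[t,Kt]$, which gives the other claims. \qed

The following approximate Wald identity links $\Delta$ to the loss $D^t$. A {\it stopping time of
the environment} is a stopping time of the filtration $\sigma(f_0,\dots,f_{n-1})$.

\begin{lem}\label{wald}
For all large $t$, all $z\ne0$ and every bounded stopping time $T\ge1$ of the environment,
\[
\bigl|\E[D^t_T]-\Delta(t)\E[T]\bigr|\preceq1+t\,\P(4\ell_0>\ln t)+t^{3/2}\Delta(t).
\]
\end{lem}

\pf Iterating $T$ cuts the environment into i.i.d.\ blocks. Almost surely
$\frac1n\ln\|M^t_{0,n}\|\to-\Delta(t)$ \cite{FK}. The law of large numbers for the blocks then gives
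\[
\E[\ln v(M^t_{0,T})]\le-\Delta(t)\E[T]\le\E[\ln\|M^t_{0,T}\|].
\]
The number $\E[s_T-D_T^t]$ lies between the same bounds. Define $R_0^t,\ell_j^t,\theta^t$ like
$R_0,\ell_j,\theta$, but from the matrices $M^t_n$. By \eqref{stopping}, the quantity to be
estimated is at most $c_0+\E[R^t_0]$.

As $M^t_n\to M_n$ when $t\to+\infty$, the choice of $B$ shows that $\E[\theta^t]$ is bounded for large
$t$. Let $F_j$ be the event that $|e_iM^t_j|<|e_iM_j|/2$ for some $i$. Then
$\ell^t_j\le\ell_j+\ln2+t1_{F_j}$. By \eqref{boundR} and Wald's identity,
$\E[R^t_0]\preceq1+t\P(F_0)$. It remains to show that
\begin{equation}\label{badrow}
\P(F_0,\ 4\ell_0\le\ln t)\preceq\sqrt t\,\Delta(t).
\end{equation}
Suppose that $P=M_{0,r}$ and $P'=M_{r+1,2r+1}$ are in $\S^+(B)$, that $F_r$ occurs and that
$4\ell_r\le\ln t$. The entries of $M_r-M_r^t$ add up to at least $t^{-1/4}/2$, and those of $M_r$ to
at most $pt^{1/4}$. Thus
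\[
M^t_{0,2r+1}\le PM_r^tP'\le\Bigl(1-\frac1{2pB^2\sqrt t}\Bigr)M_{0,2r+1}.
\]
By independence, the probability of this situation is a fixed positive multiple of the left side of
\eqref{badrow}. Applying the inequality to consecutive blocks of length $2r+1$, and using
$\pi_\mu=0$, we get \eqref{badrow}. \qed

\subsection{On the size of the population in varying environment}

Here $\f$ is fixed. Markov's inequality gives
\begin{equation}\label{markov}
\P^\f_z(|Z_k|\ge e^a)\le e^{y+s_k-a}.
\end{equation}
For a lower bound we use the classical truncated second moment method. Let $Z^t_k\le Z_k$ be the
process obtained by deleting, with their descendants, the children of type $j$ of any individual
who has more than $e^t$ of them, for every $j$. Its mean matrices are the $A_n^t$.

\begin{lem}\label{quenched}
If $2ke^{D_k^t-t}\le1$, then
\[
\P^\f_z\bigl(Y_k<y+s_k-D_k^t-2\bigr)\le8p\sum_{j=1}^k\exp\bigl(t+D_k^t+R_j-y-s_j\bigr).
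\]
\end{lem}

\pf We have $0\le M_j^t-A_j^t\le e^{-t}M_j$, so telescoping gives
$M^t_{0,k}-A^t_{0,k}\le ke^{-t}M_{0,k}$. Hence $m:=|zA^t_{0,k}|\ge|zM^t_{0,k}|/2$.

The sequence $|Z^t_jA^t_{j,k}|$, $0\le j\le k$, is a martingale going from $m$ to $|Z^t_k|$. Given the
past, its $j$-th term is a sum of independent variables with values in $[0,pe^t\|M_{j,k}\|]$. So its
$j$-th increment has variance at most $pe^t\|M_{j,k}\|m$, and
\[
\P_z^\f\bigl(|Z_k|<|zM^t_{0,k}|/4\bigr)\le\P_z^\f\bigl(|Z^t_k|<m/2\bigr)
\le\frac{4pe^t}m\sum_{j=1}^k\|M_{j,k}\| .
\]
Finally, $\|M_{j,k}\|/m\le2\exp(D^t_k+R_j-y-s_j)$ by \eqref{compare}. \qed

\section{On the random environment}\label{random}

\subsection{Bounds valid for all offspring laws}

By \eqref{markov}, $q_n(z)\le\P(\min_{k\le n}S_k\ge-y-\ln n)+1/n$. As $\Psi$ is a continuous
distribution function, Lemma \ref{matrices} gives
\begin{equation}\label{universal}
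q_n(z)\le\Psi\Bigl(\frac y{\sigma\sqrt n}\Bigr)+o(1)\qquad\text{as $n\to+\infty$, uniformly in } z.
\end{equation}
In particular $\tau<+\infty$ a.s., and for $L$ large,
\begin{equation}\label{die}
\P_z(\tau\le L^2)\ge c\qquad\text{whenever } y\le2L.
\end{equation}
Let $T_L=\min\{k\ge0:Y_k\ge L\}$, $h_z(L)=\P_z(T_L<+\infty)$ and $I_j=[2^j,2^{j+1})$ for $j\ge0$. Note
that $h_z(L)>0$, because $\E^\f_z|Z_n|=|zM_{0,n}|$ exceeds $e^L$ with positive probability for large
$n$. Repeated use of \eqref{die} and of the Markov property gives, for $L\ge1$,
\begin{equation}\label{green}
\E_z[\#\{k<\tau:Y_k\le L\}]\preceq L^2,\qquad \E_z[\#\{k:Y_k\in I_j\}]\preceq4^jh_z(2^j).
\end{equation}
Therefore
\begin{equation}\label{exit}
\E_z[\tau\wedge T_L]\preceq1+\sum_{2^j<L}4^jh_z(2^j).
\end{equation}
We introduce the concave function $\varphi=\ln(1+N)$ and its drift
\[
d(z)=\E_z[\varphi(Z_1)]-\varphi(z),\qquad d(0)=0 .
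\]
We have $0\le\varphi(Z_n)-Y_n\le C1_{\{\tau>n\}}$. For bounded stopping times $T$,
\begin{equation}\label{dynkin}
\E_z[\varphi(Z_T)]=\varphi(z)+\E_z\Bigl[\sum_{k<T}d(Z_k)\Bigr].
\end{equation}

\begin{lem}\label{apriori}
For all $z\ne0$, $L\ge1$ and $n\ge1$:

1. $h_z(L)\preceq(1+y)/L$ and $q_n(z)\preceq(1+y)/\sqrt n$;

2. for every $\eps>0$ there is $C_\eps$ such that $\sum_{k\ge0}\E_z[d^+(Z_k)]\le\eps y+C_\eps$;

3. $\E_z[Y_n^2]\preceq y^2+\sum_{k<n}q_k(z)$.
\end{lem}

\pf Jensen's inequality under $\P^\f$ and Lemma \ref{matrices} give
\[
\E_z[\varphi(Z_1)]\le\E[\varphi(zM_0)]=\ln N(z)+\E\bigl[\ln(1+1/N(zM_0))\bigr].
\]
So $d(z)\le\delta(y):=\E[\ln(1+e^{\ell_0-y})]$. The function $\delta$ decreases, and it is integrable on
$\R_+$ by H1. Hence $\sum_j2^j\delta(2^j)<+\infty$.

Put $a_j=2^jh_z(2^j)$. Apply \eqref{dynkin} at time $n\wedge T_{2^J}$, let $n\to+\infty$ and use
\eqref{green}. This gives
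\[
a_J\le C(1+y)+C\sum_{j<J}2^j\delta(2^j)\,a_j .
\]
By Gronwall's lemma $a_J\preceq1+y$, which is the bound on $h_z$. The bound on $q_n$ follows from
\eqref{exit} and $q_n(z)\le h_z(\sqrt n)+\E_z[\tau\wedge T_{\sqrt n}]/n$.

The sum in assertion 2 is now at most $C+C\sum_j2^j\delta(2^j)\min(2^j,1+y)$. This is finite, and it is
$o(y)$ by dominated convergence.

For assertion 3, the function $\ln^2(e+N)$ is concave, and $a\mapsto\ln^2(e+e^a)$ has a bounded second
derivative. The variable $\ln N(zM_0)-\ln N(z)$ is centered and bounded by $\ell_0+c_0$. By Jensen's
inequality and Taylor's formula, $\E_z[\ln^2(e+N(Z_k))]$ increases by at most $Cq_k(z)$ between times
$k$ and $k+1$. \qed

\subsection{On the drift of the logarithm of the population size}

The next lemma is the central estimate. It says that over about $y^2$ generations, the drift at
level $y$ is of order $-\Delta$ per generation. The error is measured by
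\[
\omega(y)=\frac1y+\P(5\ell_0>\ln y)+y\,\E\bigl[\ell_0+R_0;\ \ell_0+R_0>y/8\bigr].
\]
Since $\ell_0+R_0\in\mathbb L^2$,
\begin{equation}\label{omega}
\sum_{j\ge0}\ \sup_{I_j}\omega<+\infty .
\end{equation}

\begin{lem}\label{block}
For every $z$ with $y$ large enough, there are stopping times $T,T'$ of the environment, with values
in $[1,y^2]$, such that $\P(T=[y^2])\ge c$ and
\begin{align}
\E_z[\varphi(Z_T)]-\varphi(z)&\ge-Cy\bigl(y\Delta(y/4)+\omega(y)\bigr),\label{lower}\\
\E_z[\varphi(Z_{T'})]-\varphi(z)&\le-cy\min\bigl(1,y\Delta(3y)\bigr)+Cy\,\omega(y).\label{upper}
\end{align}
\end{lem}

\pf Put $n=[y^2]$, $U=\max_{j\le n}(\ell_j+R_j)$ and $E=\{U\le y/8\}$. Then
$\E[U;E^c]\le2y\,\omega(y)$. Let
\[
T=n\wedge\min\{k:|s_k|>y/8\}.
\]
By Lemma \ref{matrices} and \eqref{compare}, $\P(T=n)\ge c_1$ for a constant $c_1>0$. For $k\le T$ we
have $|s_k|\le y/8+U$, which is at most $y/4$ on $E$.

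\smallskip
{\it Proof of \eqref{lower}.} Take $t=y/4$ and $D=D^t_T$. We claim that
\begin{equation}\label{pointlower}
\E^\f_z[Y_T]\ge y+s_T-3-10D-10U1_{E^c}.
\end{equation}
On $E\cap\{D\le y/8\}$, Lemma \ref{quenched} applies with $k=T$. It shows that $Y_T\ge y+s_T-D-2$
outside an event of $\P^\f_z$-probability at most $8py^2e^{-y/4}$, which gives \eqref{pointlower}. On
$E\cap\{D>y/8\}$ and on $E^c$, the right side of \eqref{pointlower} is negative. This proves the claim.
We integrate it and use \eqref{stopping} and Lemma \ref{wald}.

\smallskip
{\it Proof of \eqref{upper}.} Take $t=3y$, $T'=T\wedge\min\{k:D^t_k>y\}$ and $D=D^t_{T'}$. By
\eqref{jumpD}, $D\le4y+2U$. We claim that
\begin{equation}\label{pointupper}
\E^\f_z[\varphi(Z_{T'})]\le C+y+s_{T'}-D/10+5U1_{E^c}.
\end{equation}
On $E^c$, Jensen's inequality bounds the left side by $C+(y+s_{T'})^+\le C+y+s_{T'}+U$, while
$D\le34U$. So \eqref{pointupper} holds there.

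On $E$, inequality \eqref{markov} gives
\[
\P^\f_z(Z_{T'}\ne Z^t_{T'})\le\sum_{k=1}^{T'}\P^\f_z(|Z_k|>e^{3y})\le y^2e^{-7y/4}.
\]
As $\varphi^2\le N$ and $\E^\f_z[N(Z_{T'})]\preceq e^{5y/4}$, the Cauchy--Schwarz inequality shows that
$\E_z^\f[\varphi(Z_{T'});Z_{T'}\ne Z^t_{T'}]\le C$. By Jensen's inequality,
$\E^\f_z[\varphi(Z^t_{T'})]\le C+(y+s_{T'}-D)^+$. Moreover $(y+s_{T'}-D)^+\le y+s_{T'}-D/10$, because
$y+s_{T'}\ge3y/4$ and $D\le5y$. This proves \eqref{pointupper}.

It remains to bound $\E[D]$ from below. When $T=n$, either $D>y$ or $T'=n$. So either
$\E[D]\ge c_1y/2$, or $\E[T']\ge c_1n/2$. In the second case, Lemma \ref{wald} gives
$\E[D]\ge(c_1n/2-Cy^{3/2})\Delta(3y)-Cy\,\omega(y)$. In both cases, integrating \eqref{pointupper} yields
\eqref{upper}. \qed

Both necessity statements will be deduced from the following consequence.

\begin{lem}\label{dissipation}
Fix $z$ and put $G_n=\E_z[Y_n]$. Suppose that $\sqrt n\,q_n(z)\preceq G_n$ and
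$\E_z[Y_n^2]\preceq\sqrt n\,G_n$ for large $n$. Then there is an integer $b\ge2$ such that, for large $n$,
\[
\min\bigl(1,\sqrt n\,\Delta(3b\sqrt n)\bigr)\preceq
\frac1{G_n}\sum_{n\le k<2b^2n}\E_z|d(Z_k)|+\sup_{J_n}\omega,\qquad J_n=[\sqrt n/b,\,b\sqrt n].
\]
\end{lem}

\pf We have $\E_z[Y_n;Y_n\notin J_n]\le\sqrt n\,q_n(z)/b+\E_z[Y_n^2]/(b\sqrt n)$. So we can choose $b$ with
$\E_z[Y_n;Y_n\in J_n]\ge G_n/2$ for large $n$. If $y'\in J_n$, then
$y'\Delta(3y')\ge b^{-3}\sqrt n\,\Delta(3b\sqrt n)$ by Lemma \ref{monotone}. Hence \eqref{dynkin} and
\eqref{upper} give
\[
\sum_{k<b^2n}\E_{z'}|d(Z_k)|\ge
y'\Bigl(cb^{-3}\min\bigl(1,\sqrt n\,\Delta(3b\sqrt n)\bigr)-C\sup_{J_n}\omega\Bigr).
\]
If the bracket is negative, there is nothing to prove. Otherwise, take $z'=Z_n$ and integrate over
$\{Y_n\in J_n\}$. \qed

\subsection{On large initial populations}

\begin{lem}\label{tracking}
Assume that $t\Delta(t)\to0$.

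1. Let $\eta>0$ and $\zeta=\min\{k\ge0:y+s_k<2\eta\sqrt n\}$. As $n\to+\infty$, uniformly in $z$,
\[
\P_z\bigl(|Y_k-y-s_k|>\eta\sqrt n\ \text{ for some $k\le n$ with $k<\zeta$}\bigr)\to0 .
\]

2. Let $z$ vary with $n$ so that $y/(\sigma\sqrt n)\to a\in(0,+\infty)$. Then $q_n(z)\to\Psi(a)$. Given
$\tau>n$, the path $\Y_n$ converges in law to $a+W^a$, and $\max_{k\le n}|Y_k-y-s_k|/\sqrt n\to0$ in
probability.
\end{lem}

\pf 1. Upward deviations have probability at most $ne^{-\eta\sqrt n}$, by \eqref{markov}. For downward
deviations, take $t=\eta\sqrt n/2$ and $T=n\wedge\min\{k:D^t_k>t/2\}$. Lemma \ref{wald} gives
$\E[D^t_T]=o(t)$. So with probability tending to $1$, we have $D^t_k\le t/2$ and $R_k\le t$ for all
$k\le n$. In such an environment, Lemma \ref{quenched} bounds the probability of a downward deviation by
$8pn^2e^{-3t/2}$.

2. Let $2\eta<a\sigma$. By the first part, $\P_z(\zeta>n,\tau\le n)\to0$. By Lemma \ref{matrices},
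$\P(\zeta>n)\to\Psi(a-2\eta/\sigma)$. By \eqref{universal}, $\limsup q_n(z)\le\Psi(a)$. So the events
$\{\tau>n\}$, $\{\zeta>n\}$ and $\{y+\min_{k\le n}s_k>0\}$ differ by probability $O(\eta)+o(1)$. We apply the
first part and the invariance principle for $(s_k)$, and let $\eta\to0$. \qed

\section{Proof of Theorem \ref{harmonic}}\label{pfharmonic}

\step{1}{Existence of $V$.}
Since $\varphi\ge0$, formula \eqref{dynkin} and Lemma \ref{apriori} show that
$\sum_k\E_z|d(Z_k)|<+\infty$. As $q_n(z)\to0$, the limit $V(z)$ exists and
\begin{equation}\label{formulaV}
V(z)=\varphi(z)+\sum_{k\ge0}\E_z[d(Z_k)]\le y+o(y)\qquad(y\to+\infty).
\end{equation}

\step{2}{If $V(z)>0$ for some $z$, then \eqref{integral} holds.}
Fix such a $z$. By Lemma \ref{apriori}, $\sqrt n\,q_n(z)\preceq1$ and $\E_z[Y_n^2]\preceq\sqrt n$, while
$G_n\to V(z)>0$. So Lemma \ref{dissipation} applies. We use it for $n=(2b)^{2j}$. The time intervals
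$[n,2b^2n)$ are disjoint, so the right sides are summable in $j$, by Step 1 and \eqref{omega}. Thus
$\sum_j(2b)^j\Delta(3b(2b)^j)<+\infty$, and Lemma \ref{monotone} gives \eqref{integral}.

\step{3}{If \eqref{integral} holds, then $V(z)\sim\ln|z|$ and $V>0$.}
Fix $j_0$ so large that Lemma \ref{block} holds for $y\ge2^{j_0}$ and \eqref{die} holds for
$L\ge2^{j_0}$. We cut time into consecutive blocks. A block which starts from a state $z'$ with
$y'\ge2^{j_0}$ has the length $T$ of Lemma \ref{block}, computed from $z'$ and the shifted environment. It
is called a $j$-block if $y'\in I_j$. All other blocks have length $1$.

We claim that the mean number of $j$-blocks is at most $Ch_z(2^j)$. Open a time window of length $4^j$ at
the start of the first $j$-block. Open a new one at the start of the first $j$-block which begins after
this window, and so on. The first window exists with probability at most $h_z(2^j)$. By \eqref{die}, each
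window is the last one with conditional probability at least $c$. Each $j$-block lasts at least $4^j$
generations with conditional probability at least $c$, and it is then the last block to start in its
window. The claim follows, with $C=c^{-2}$.

We now group the absolutely convergent series \eqref{formulaV} by blocks. The blocks starting below
$2^{j_0}$ contribute at least $-C$, by \eqref{green} and because $d\ge-\varphi$. For the others we use
\eqref{lower}, the claim, and Lemmas \ref{monotone} and \ref{apriori}. This gives
\[
V(z)\ge y-C-C\sum_{j\ge j_0}\min(2^j,1+y)\Bigl(2^j\Delta(2^{j-2})+\sup_{I_j}\omega\Bigr).
\]
The last factor is summable in $j$. So the sum is $o(y)$, and $V(z)\sim y$.

For an arbitrary $z\ne0$, Fatou's lemma gives $V(z)\ge\E_z[V(Z_n);\tau>n]$ for all $n$. Since $h_z(L)>0$
for every $L$, it follows that $V(z)>0$. \qed

\section{Proof of Propositions \ref{moments} and \ref{counter}}\label{pfprops}

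\noindent{\bf Proof of Proposition \ref{moments}.} 1. Assume first that $\E[\kappa^2]<+\infty$. Let $g(t)$ be
the maximum of $\ln(M_0(i,j)/M_0^t(i,j))$ over the positive entries of $M_0$. Then
$M_0^t\ge e^{-g(t)}M_0$, so $\Delta(t)\le\E[g(t)]$. For these entries, the function
$\psi_{ij}(t)=1-A^t_0(i,j)/M_0(i,j)$ is non-increasing, and its integral over $\R_+$ is at most $\kappa$.
Hence $\psi_{ij}(t)\le1/2$ for $t>2\kappa$, and
\[
g(t)\le t1_{\{t\le2\kappa\}}+2\sum_{i,j}\psi_{ij}(t).
\]
Therefore $\int_0^{+\infty}\Delta(t)\,{\rm d}t\le\E[2\kappa^2+2p^2\kappa]<+\infty$.

Assume now that $\E[\lambda_0^2]<+\infty$, and put $X_j=\lambda_j+\ell_j+R_{j+1}\in\mathbb L^2$. We have
$\|M_j-M_j^t\|\le e^{\lambda_j-\alpha t}$. Telescoping and \eqref{compare} give
$1-e^{-D^t_k}\le\sum_{j<k}e^{X_j-\alpha t}$. Let $t$ be large, $n=[t^2]$ and
$T=n\wedge\min\{k:D_k^t>1\}$. If $\max_{j<n}X_j\le\alpha t/2$, which has probability tending to $1$, then
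$T=n$ and $D_T^t\le1$. Otherwise $D^t_T\preceq\max_{j<n}X_j$, by \eqref{jumpD}. So Lemma \ref{wald} yields
\[
\Delta(t)\preceq t^{-2}+\E[X_0;X_0>\alpha t/2]+t^{-1}\P(4\ell_0>\ln t),
\]
which is integrable at infinity.

2. For $e^t\ge2K/\eps$, we have $A^t_k(i,j)\ge\eps-Ke^{-t}\ge\eps/2$. So $M^t_k=A^t_k$, with entries in
$[\eps/2,K]$. In the product $zA^t_0\cdots A^t_{n-1}{\bf 1}$ with $z=(1,\dots,1)$, replace the factors $A_k^t$
by $M_k$ one at a time. The $k$-th replacement multiplies the product by $xM_kw/(xA^t_kw)$, where each of
the vectors $x,w$ has coordinates within a factor $2K/\eps$ of one another. The logarithm of this ratio is
$\asymp\sum_{i,j}(M_k-A_k^t)(i,j)$. Summing over $k$ and taking expectations, we obtain
\[
\Delta(t)\asymp\sum_{i,j}\E[\xi_0(i,j);\ \xi_0(i,j)>e^t].
\]
Both equivalences follow. \qed

\noindent{\bf Proof of Proposition \ref{counter}.} Let first $p=1$. Let $M_n$ be $2$ or $1/2$ with equal
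probabilities. Let $Q_n\ge2$ be an independent random integer with $\P(\ln Q_n>t)\sim t^{-\gamma}$. An
individual of generation $n$ has $Q_n$ children with probability $M_n/Q_n$, and none otherwise. Then
H1--H4 hold with $\sigma=\ln2$, and $\kappa+\lambda_0\preceq\ln Q_0$. For $p\ge2$, give each child an
independent uniform type. This preserves these properties and the law of $(|Z_n|)$, so it suffices to treat
$p=1$.

Put $L=\sigma\sqrt n$ and $k=[L^\gamma]=o(n)$. Start from $z'$ with $y'/L\to a>0$, and let $0<\eta<a$. In
probability, $\max_{j\le k}|S_j|/L\to0$. By \eqref{markov}, $\max_{j\le k}Y_j\le(a+\eta)L$ with probability
tending to $1$. Let $Q^*=\max_{j<k}\ln Q_j$. Up to events of vanishing probability:
\begin{itemize}
\item if $Q^*>(a+\eta)L$, then $Z_k=0$, because $Z_{j+1}$ is a multiple of $Q_j$;
\item if $Q^*\le t:=(a-\eta)L$, then $D^t_k=0$, and $Y_k\ge y'+S_k-2$ by Lemma \ref{quenched}.
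\end{itemize}
Moreover $\P(Q^*\le bL)\to\exp(-b^{-\gamma})$ for $b>0$. Letting $\eta\to0$, we find that
$\E_{z'}[F(Y_k/L);\tau>k]\to F(a)\exp(-a^{-\gamma})$ for every bounded continuous $F$.

Suppose that \eqref{rayleigh} holds. By the Markov property at time $n$, the law of $Y_{n+k}/L$ given
$\tau>n+k$ then tends to the law with density proportional to $a\exp(-a^2/2-a^{-\gamma})$. This contradicts
\eqref{rayleigh} at time $n+k\sim n$. \qed

\section{Proof of Theorem \ref{main}}\label{pfmain}

The state $z$ is fixed, and we write $q_n=q_n(z)$, $h=h_z$ and $G_n=\E_z[Y_n]$. We use two facts from
\cite{DIM} about the meander $W^+$. First, $W^\eps$ converges in law to $W^+$ as $\eps\to0$. Second, for
$0<u\le1$, the variable $W^+_u$ has density
\begin{equation}\label{density}
u^{-3/2}\,a\,e^{-a^2/(2u)}\,\Psi\bigl(a/\sqrt{1-u}\bigr),\qquad a>0,
\end{equation}
where $\Psi(+\infty)=1$. In particular, (b) implies \eqref{rayleigh}.

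\step{1}{(a) implies (b).}
We wait until the process reaches a level of order $\eps\sqrt n$, and then apply the invariance principle.
For random walks, this scheme is found in \cite{DW,DSW}.

Choose $K$ such that, with probability more than $0.4$, the motion $\sigma W$ reaches $1.1$ before $-0.9$
and before time $K$. Apply the first part of Lemma \ref{tracking} with $n=[KL^2]$ and $2\eta\sqrt K<0.1$. It
shows that $h_{z'}(2L)\ge1/3$ for $L$ large and $y'\ge L$. Hence $h(2L)\ge h(L)/3$ for large $L$, and
\eqref{exit} gives
\begin{equation}\label{fastexit}
\E_z[\tau\wedge T_L]\preceq L^2h(L).
\end{equation}
By \eqref{markov}, from any state, $Y$ jumps upward by more than $\eta L$ with probability at most
$\P(\ell_0>\eta L/2)+e^{-\eta L/2}=o(L^{-2})$, for every $\eta>0$. With \eqref{fastexit}, this shows that
$Y_{T_L}/L\to1$ in probability, given $T_L<+\infty$.

Fix $\eps\in(0,1/4)$ and take $L=\eps\sigma\sqrt n$. The constants below do not depend on $\eps$. Let $\Y_n'$
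be the path built like $\Y_n$ from $(Z_{T_L+k})_{k\le n}$, and let
\[
E_n=\{T_L<+\infty,\ \tau>T_L+n\}\subset\{\tau>n\}.
\]
By the strong Markov property and Lemma \ref{tracking}, $\P_z(E_n)\sim h(L)\Psi(\eps)$, and given $E_n$ the
path $\Y'_n$ converges in law to $\eps+W^\eps$. By \eqref{fastexit} and \eqref{stopping}, the event
\[
F_n=\{\tau\wedge T_L>\sqrt\eps\,n\}\cup\Bigl\{\max_{k\le\tau\wedge T_L}|s_k|>\eps^{1/4}\sqrt n\Bigr\}
\]
has probability at most $C\eps^{3/2}h(L)$. On $\{\tau>n\}\setminus(E_n\cup F_n)$ we have
$(1-\sqrt\eps)n<\tau-T_L\le n$. By Lemma \ref{tracking}, for large $n$, this has probability at most
\[
h(L)\Bigl(\Psi\bigl(\eps(1-\sqrt\eps)^{-1/2}\bigr)-\Psi(\eps)+o(1)\Bigr)\le C\eps^{3/2}h(L).
\]
Since $\Psi(\eps)\asymp\eps$, we get $\P_z(E_n\setminus F_n\mid\tau>n)\ge1-C\sqrt\eps$ for large $n$. On
$E_n\setminus F_n$,
\[
\|\Y_n-\Y'_n\|_\infty\le\Y_n'(0)+\sup_{|u-u'|\le\sqrt\eps}|\Y_n'(u)-\Y'_n(u')| .
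\]
Let $n\to+\infty$ and then $\eps\to0$. As $\eps+W^\eps$ converges in law to $W^+$ in $C[0,1]$, we obtain (b).

On the same event, $|Y_k-y-s_k|\le Y_{T_L}+\eps^{1/4}\sqrt n$ for $k\le T_L$. For $k\ge T_L$, the increment
$s_k-s_{T_L}$ is within $R_{T_L}$ of $\ln(|Z_{T_L}M_{T_L,k}|/|Z_{T_L}|)$, and $R_{T_L}$ has the law of $R_0$
given $T_L<+\infty$. So the last assertion of Lemma \ref{tracking}, followed by $\eps\to0$, shows that
$\max_{k\le n}|Y_k-y-s_k|/\sqrt n\to0$ in probability given $\tau>n$.

\step{2}{(b) implies (c).}
We first draw two consequences of the law of large numbers. We apply it, given $\f$, to the descendants of
the individuals of the most frequent type in a large initial state $z'$.

By H2, there is a.s.\ a first time $\theta$ at which $M_{0,\theta}$ is positive. With probability tending to
$1$, uniformly in $y'\ge\sigma\sqrt n$, all coordinates of $Z_\theta$ exceed $e^{-\sigma\sqrt n}|z'|$. As
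$q_n(\cdot)$ is non-decreasing in each coordinate, we get, uniformly in $L\ge0$,
\begin{equation}\label{harnack}
\inf_{y'\ge L+\sigma\sqrt n}q_n(z')\ge(1-o(1))\max_{y'\le L}q_n(z').
\end{equation}
Next, $\P(v(M_{0,m})\ge2p)\to1/2$ as $m\to+\infty$. So for each large $m$, we have
$\P_{z'}(|Z_m|\ge|z'|)\ge1/4$ for all large $|z'|$. Since $h>0$, it follows that $q_n\ge c_m4^{-n/m}$ with
$c_m>0$. Thus
\begin{equation}\label{subexp}
\ln q_n=o(n).
\end{equation}

Now assume (b), and put $\rho_{j,n}=\sqrt{(j+1)/j}\;q_{(j+1)n}/q_{jn}$ for $j\ge1$. Let $K>0$. By (b) at
times $jn$ and $(j+1)n$, and by \eqref{density}, the quantity
\[
\frac1{\rho_{j,n}}\,\P_z\Bigl(\tau>(j+1)n\ \Big|\ K\le\frac{Y_{jn}}{\sigma\sqrt n}\le K+1\Bigr)
\]
tends to the average of $\Psi$ on $[K,K+1]$ with weight $ae^{-a^2/(2j)}$. This limit lies in $[\Psi(K),1]$.
The conditional probability is an average of $q_n(z')$ over states with $K\le y'/(\sigma\sqrt n)\le K+1$.
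Comparing the pairs $(j,K)$ and $(i,K+2)$ by \eqref{harnack}, we find
$\limsup_n\rho_{j,n}/\rho_{i,n}\le1/\Psi(K)$. Since $K$ is arbitrary, $\rho_{j,n}\sim\rho_{i,n}$ for all $i,j$.

As $\rho_{1,2n}=\rho_{2,n}\rho_{3,n}$, the sequence $\eps_n=\ln\rho_{1,2n}-2\ln\rho_{1,n}$ tends to $0$. We have
\[
\ln\rho_{1,n}=2^{-k}\ln\rho_{1,2^kn}-\sum_{i<k}2^{-i-1}\eps_{2^in},
\]
and the first term vanishes as $k\to+\infty$, by \eqref{subexp}. So $\rho_{1,n}\to1$, and $\rho_{j,n}\to1$ for
every $j$. This means that $q_{jn}/q_n\to j^{-1/2}$ for every integer $j$. Since $(q_n)$ is monotone, (c)
follows.

\step{3}{(c) implies $G_n\sim\sigma\sqrt{\pi n/2}\;q_n$.}
Let $K$ be a positive integer. The Markov property, \eqref{universal} and $\Psi(a)\le a\sqrt{2/\pi}$ give
\[
q_{(K+1)n}\le\sqrt{\frac2\pi}\,\frac{G_n}{\sigma\sqrt{Kn}}+o(q_n).
\]
Using (c) and letting $K\to+\infty$, we get $G_n\ge(1-o(1))\sigma\sqrt{\pi n/2}\;q_n$. In particular
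$q_n=o(G_n)$. Assertion 2 of Lemma \ref{apriori}, applied at time $m$, and \eqref{dynkin} then show that, as
$m\to+\infty$,
\begin{equation}\label{almost}
\sum_{k\ge m}\E_z[d^+(Z_k)]=o(G_m),\qquad\sup_{n\ge m}G_n\le(1+o(1))G_m .
\end{equation}

For the upper bound, let $Z^*$ be the process which is put back at $z$ as soon as it hits $0$, the
environment running on. The restarting times form a renewal process whose gaps have the law of $\tau$. Let
$u_k$ be the probability of a renewal at time $k$, with $u_0=1$. By (c) and the renewal theorem for regularly
varying tails \cite[XIV.3]{Fel}, $\sum_{k\le n}u_k\sim2/(\pi q_n)$. Hence, by \eqref{almost},
\[
\E[\ln|Z_n^*|]=\sum_{k\le n}u_kG_{n-k}\ge(1-o(1))\frac{2G_n}{\pi q_n}.
\]
On the other hand, $\E^\f|Z^*_n|\le|z|\sum_{k\le n}\|M_{k,n}\|$, and $\ln\|M_{k,n}\|\le S_n-S_k+R_k$ by
\eqref{compare}. Jensen's inequality and Lemma \ref{matrices} give
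\[
\E[\ln|Z^*_n|]\le\E\bigl[S_n-\min_{k\le n}S_k\bigr]+o(\sqrt n)=(1+o(1))\,\sigma\sqrt{2n/\pi}.
\]
The last two displays yield the upper bound.

\step{4}{(c) implies (a).}
By (c) and Karamata's theorem, $\sum_{k<n}q_k\sim2nq_n$. So Step 3 and Lemma \ref{apriori} show that Lemma
\ref{dissipation} applies. By Step 3, the sequence $\E_z[\varphi(Z_n)]\sim G_n$ is slowly varying. With
\eqref{dynkin} and \eqref{almost}, this gives
\[
\sum_{n\le k<2b^2n}\E_z|d(Z_k)|
=2\sum_{n\le k<2b^2n}\E_z[d^+(Z_k)]+\E_z[\varphi(Z_n)]-\E_z[\varphi(Z_{2b^2n})]=o(G_n).
\]
Therefore $\sqrt n\,\Delta(3b\sqrt n)\to0$, and (a) follows from Lemma \ref{monotone}.

\step{5}{The survival probability.}
If \eqref{integral} holds, then so does (a), by Lemma \ref{monotone}, and hence (c). Step 3 and Theorem
\ref{harmonic} give $\sqrt n\,q_n\to\frac2{\sigma\sqrt{2\pi}}V(z)>0$.

If \eqref{integral} fails, then $G_n\to0$ by Theorem \ref{harmonic}. The Markov property and Lemma
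\ref{apriori} give $\sqrt n\,q_{2n}\preceq q_n+G_n\to0$, so $\beta_z=0$. \qed

\end{document}
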